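\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Spec}{\operatorname{Spec}}
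\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\NFR}{\operatorname{NFR}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Nef anticanonical bundles modulo primes]
{Nef anticanonical bundles stay nef\\ modulo almost every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a complex projective log canonical pair and $L$ a nef line bundle such that $aL-(K_X+\Delta)$ is nef for some $a\ge 0$. We show that $L$ is arithmetically nef, that is, it stays nef modulo almost every prime. No multiple of $L$ is required to have a section. In particular, nefness of the anticanonical bundle or of the tangent bundle of a projective manifold survives reduction. An arbitrary nef line bundle can lose its nefness modulo large primes only along extremal rays on which the canonical class is very positive. We also bound the length of exposed rays of strongly $F$-regular pairs in every dimension.
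\end{abstract}

\maketitle

\section{Introduction}

Unless another ground field is named, varieties are defined over $\bC$. Let $X$ be a projective variety and $L$ a line bundle on $X$. They admit a model over a finitely generated subring $A\subset\bC$, and we write $X_s$ and $L_s$ for the geometric fibres over a point $s\in\Spec A$. When $s$ is closed, $X_s$ is a reduction of $X$ modulo a prime $p$, defined over $\overline\bF_p$. If $L$ is ample or semiample, then so is $L_s$ for all $s$ in a dense open set. This is what allows one to study such bundles with the Frobenius morphism.

Nefness behaves differently. Following Arapura and Keeler \cite{Arapura04,Keeler18}, we call $L$ {\it arithmetically nef} if $L_s$ is nef for all $s$ in a dense open subset of $\Spec A$. The model plays no role, and it is enough to test closed points, because nefness passes from a point to its generizations. Over a number field, the condition means that $L$ is nef modulo all but finitely many primes. Langer \cite{Langer15} showed that a nef line bundle need not be arithmetically nef. See also \cite{Langer13} for conjectures on reductions of nef bundles, and \cite{Lesieutre14} for real divisors in complex families.

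In the positive direction, there is the following criterion, proved in \cite{Keeler18}.

\begin{theorem}[Keeler]\label{thKeeler}
A line bundle is arithmetically nef if and only if its restriction to its stable base locus is. In particular, a nef line bundle whose stable base locus has dimension at most one is arithmetically nef.
\end{theorem}

The criterion gives nothing when no multiple of $L$ has a section, and in general it moves the question to a subscheme over which one has little control. For a nef canonical bundle, arithmetic nefness follows from the abundance theorem of the recent preprint \cite{OpenAI26}. A nef anticanonical bundle, however, need not be semiample, and even the existence of a section is a delicate matter, see \cite{LMPTX23}. Varieties with nef anticanonical bundle have their own theory in positive characteristic, see \cite{EP23}, but to our knowledge it was open whether the complex ones reduce to varieties of this kind.

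We answer this question in every dimension. A {\it pair} $(X,\Delta)$ consists of a normal projective variety and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier.

\begin{theorem}\label{thMain}
Let $(X,\Delta)$ be a log canonical pair and $L$ a nef line bundle on $X$. Assume that $aL-(K_X+\Delta)$ is nef for some real number $a\ge 0$. Then $L$ is arithmetically nef.
\end{theorem}

These are the positivity hypotheses of the base point free theorem with bigness removed. They no longer imply semiampleness, as the blow-up of $\bP^2$ at nine very general points shows.

\begin{remark}\label{rSharp}
Let $L_0$ be a nef line bundle on a projective manifold $S$ which is not arithmetically nef. Take $H$ ample on $S$, let $\pi\colon X=\bP(\cO_S\oplus\cO_S(H))\to S$, and put $L=\cO_X(1)\otimes\pi^*L_0$. Then $L$ is nef and big. It restricts to $L_0$ on a section of $\pi$, so it is not arithmetically nef. For large $a$, the divisor $aL-K_X$ is big, hence $\bQ$-linearly equivalent to some $\Delta\ge0$. Thus in Theorem \ref{thMain} one can neither replace the nefness of $aL-(K_X+\Delta)$ by bigness, nor drop log canonicity.
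\end{remark}

A vector bundle $E$ is called arithmetically nef if $\cO_{\bP(E)}(1)$ is.

\begin{corollary}\label{corMain}
\begin{itemize}
\item[(1)] Let $(X,\Delta)$ be a log canonical pair with $-(K_X+\Delta)$ nef. Then every nef line bundle on $X$ is arithmetically nef. In particular, $-(K_{X_s}+\Delta_s)$ is nef for all $s$ in a dense open subset of $\Spec A$.
\item[(2)] Let $X$ be a projective manifold and $E$ a nef vector bundle with $-(K_X+\det E)$ nef. Then $E$ is arithmetically nef. In particular, a nef tangent bundle is arithmetically nef.
\end{itemize}
\end{corollary}

Our method also applies to an arbitrary nef line bundle $L$ on a log canonical pair. By Theorem \ref{thGeneral} below, for every $m>0$ there is a dense open subset of $\Spec A$ such that, over its closed points, each $L_s$-negative extremal ray $R$ satisfies
$$(K_{X_s}+\Delta_s)\cdot R>m\,|L_s\cdot R|.$$

The proof uses the uniform positivity of the $F$-signature under reduction modulo primes. This was asked in \cite[Question 5.9]{CRST18} and established in the recent preprints \cite{AA26,LP26,TT26}; we state it as Theorem \ref{thSignature}. We also use subadjunction in characteristic zero, and so we leave the following open.

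\begin{problem}
Does Theorem \ref{thMain} hold for strongly $F$-regular pairs in characteristic $p$, with $A$ a finitely generated $\bF_p$-algebra?
\end{problem}

Here is the plan. Section \ref{secCone} takes place in a fixed positive characteristic and bounds the length of exposed rays. In Section \ref{secAdjoint} we follow a sequence of extremal rays as the characteristic grows, and run an induction on the dimension. The general form of Theorem \ref{thMain} and the proof of Corollary \ref{corMain} are in Section \ref{secMain}.

\par\vskip 1pc\noindent
{\bf Idea of the proof of Theorem \ref{thMain}.}
Suppose that $X$ is smooth, that $L=-K_X$ is nef, and that infinitely many reductions contain an $L$-negative extremal ray. The curves in these rays have unbounded degree, so they do not lift to characteristic zero. What does survive reduction is that $L$ is pseudo-effective. Hence each reduction has an effective divisor $D$ whose class is as close as we like to $mL$, where $m$ is large and depends only on $\dim X$.

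Since $L$ is a line bundle, it has degree at most $-1$ on any curve in the ray. This makes the ray too long for the pair $(X_s,D)$, unless it comes from the locus where the pair is not strongly $F$-regular. So $D$ is singular, by an amount independent of $p$, along a locus responsible for the ray. Test ideals replace $D$ by divisors of bounded degree with comparable singularities, and these do lift to characteristic zero. There we cut out a log canonical centre whose reductions still account for the rays, and we repeat the argument on it. The centre may be singular, which is why the $F$-signature is needed. The dimension drops at each step, a contradiction.

\section{Cone type theorem for $F$-regular pairs}\label{secCone}

Let $Y$ be a projective variety over an algebraically closed field. We write $N^1(Y)$ and $N_1(Y)$ for the real vector spaces of numerical classes of divisors and of curves. For a closed subset $V\subseteq Y$, let $\NE(Y,V)\subset N_1(Y)$ be the closed convex cone generated by the curves contained in $V$. Thus $\NE(Y):=\NE(Y,Y)$ is the Mori cone. We say that $V$ {\it carries} an extremal ray $R$ of $\NE(Y)$ if $R\subseteq\NE(Y,V)$. The ray $R$ is {\it exposed} if $R=N^\perp\cap\NE(Y)$ for some nef class $N\in N^1(Y)$.

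Let $(Y,D)$ be a pair in characteristic $p>0$. Denote by $F$ the absolute Frobenius and write $q=p^e$. The pair is {\it strongly $F$-regular} at a point $\eta\in Y$ if, for every effective Weil divisor $E$, the trace map
$$F^e_*\cO_Y\big((1-q)K_Y-\lceil (q-1)D\rceil-E\big)\longrightarrow\cO_Y$$
is surjective at $\eta$ for all large $e$. See \cite[Proposition 2.2]{HW02} and \cite[\S 2.3]{CTX15}. The points where this fails form a closed set $\NFR(Y,D)$.

This section is devoted to the following bound. Cascini, Tanaka and Xu \cite{CTX15} proved the rationality theorem for strongly $F$-regular pairs, and a length bound when the supporting class is not big. We borrow from them the device of cutting at each power of Frobenius separately.

\begin{theorem}\label{thLength}
Let $(Y,D)$ be a pair of dimension $n$ over an algebraically closed field of characteristic $p>0$. Let $R$ be an exposed ray with $(K_Y+D)\cdot R<0$ which is not carried by $\NFR(Y,D)$. Then $R$ contains the class of a rational curve $\Gamma$ with $-(K_Y+D)\cdot\Gamma\le 3n^2$.
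\end{theorem}

\begin{corollary}\label{corLength}
Let $(Y,D)$ be as above, $L$ a line bundle and $R$ an extremal ray such that
$$L\cdot R<0\quad\text{and}\quad (K_Y+D-3n^2L)\cdot R<0 .$$
Then $\NFR(Y,D)$ carries $R$.
\end{corollary}

\begin{proof}
Suppose not. The two inequalities are open conditions on the ray, and so is lying outside the closed cone $\NE(Y,\NFR(Y,D))$. Exposed rays are dense among extremal rays by Straszewicz's theorem \cite[Theorem 18.6]{Rockafellar70}, so we may assume that $R$ is exposed. The curve $\Gamma$ of Theorem \ref{thLength} has $L\cdot\Gamma\le-1$. Hence $(K_Y+D)\cdot\Gamma<-3n^2$, a contradiction.
\end{proof}

We fix the notation for the proof of Theorem \ref{thLength}. Let $H$ be very ample and let $N$ be a nef class with $N^\perp\cap\NE(Y)=R$. Since $N$ is not ample, the Nakai--Moishezon criterion for real classes (see \cite{Birkar17} for arbitrary fields) gives a subvariety $W$ of dimension $w\ge1$ with $N^w\cdot W=0$. Choose $W$ maximal with this property. Then $N$ is big on every subvariety that strictly contains $W$.

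Let $d<w$ be the largest integer with $N^d\cdot H^{w-d}\cdot W>0$, and put
$$\gamma:=N^d\cdot H^{w-d-1}\cdot W\in\NE(Y,W).$$
We have $H\cdot\gamma>0$ and $N\cdot\gamma=0$, so $\gamma$ spans $R$. Therefore
$$\ell:=-(K_Y+D)\cdot\gamma>0 .$$
Moreover $W$ carries $R$, so $(Y,D)$ is strongly $F$-regular at the generic point $\eta$ of $W$. Let $\nu\colon\widetilde W\to W$ be the normalization. We keep the letters $N$ and $H$ for the pull-backs to $\widetilde W$.

\begin{lemma}\label{lemAdjunction}
We have $\kappa:=-K_{\widetilde W}\cdot N^d\cdot H^{w-d-1}\ge\ell$.
\end{lemma}

\begin{proof}
Call a subvariety $Z\supseteq W$ {\it good} if there is a constant $c$ such that, for infinitely many $q=p^e$, there are a Cartier divisor $L_q$ on $Y$ and a non-zero $\cO_Y$-linear map
$$\psi_q\colon F^e_*\cO_Z(L_q)\longrightarrow\cO_W,\qquad\text{with}\quad L_q\cdot\gamma\ge q\ell-c .$$

We first check that $Y$ is good. Fix a divisor $K_Y$ and $r\ge1$ such that $r(K_Y+D)$ is Cartier. The divisors
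$$(1-q)K_Y-\lceil(q-1)D\rceil+\lfloor q/r\rfloor\, r(K_Y+D)$$
have bounded coefficients and are supported in a fixed divisor. So they lie between $-E$ and $E$ for an effective Cartier divisor $E$ independent of $q$. Then $L_q:=-\lfloor q/r\rfloor r(K_Y+D)-E$ satisfies
$$(1-q)K_Y-\lceil(q-1)D\rceil-2E\ \le\ L_q\ \le\ (1-q)K_Y .$$
By the second inequality, the trace restricts to a map $F^e_*\cO_Y(L_q)\to\cO_Y$. By the first, this map is surjective at $\eta$ for large $e$. Its composition with $\cO_Y\to\cO_W$ is the required $\psi_q$.

Now let $Z\ne W$ be good. We construct a good subvariety of smaller dimension. As $N|_Z$ is big, a rational class close to $N-\varepsilon H$, with $\varepsilon>0$ small, is big on $Z$ and negative on $\gamma$. So there are a Cartier divisor $G$ on $Y$ with $G\cdot\gamma<0$ and a non-zero section $u\in H^0(Z,\cO_Z(G))$. This section vanishes on $W$, for otherwise $G|_W$ would be effective and $G\cdot\gamma\ge0$. Consider the maps
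$$\psi_q\circ F^e_*(u^b)\colon F^e_*\cO_Z(L_q-bG)\longrightarrow\cO_W,\qquad b\ge 0 .$$
They vanish for $b\ge q$, because locally $\psi_q(u^qx)=u\,\psi_q(x)=0$. Take the largest $b$ for which the map is non-zero, and put $L_q'=L_q-bG$. By maximality, the map factors through $F^e_*\cO_{Z'}(L'_q)$, where $Z'\subset Z$ is the zero scheme of $u$. Note that $L'_q\cdot\gamma\ge L_q\cdot\gamma$.

The sheaf $\cO_{Z'}$ has a finite filtration, independent of $q$, whose quotients have the form $\cO_{Z_j}(b_jH)$ with $Z_j\subseteq Z'$ integral. Take the first step of the filtration on which our map does not vanish. We obtain a non-zero map
$$F^e_*\cO_{Z_j}(L'_q+b_jH)\longrightarrow\cO_W .$$
It is non-zero at $\eta$, so $Z_j\supseteq W$. The same index $j$ occurs for infinitely many $q$. This $Z_j$ is good, and $\dim Z_j<\dim Z$.

It follows that $W$ itself is good. A non-zero section of a twist of the conductor gives an inclusion $\nu_*\cO_{\widetilde W}(-b_0H)\subseteq\cO_W$ for some $b_0$. So $\psi_q$ induces a non-zero map
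$$F^e_*\cO_{\widetilde W}(L_q-b_0H)\longrightarrow\cO_{\widetilde W}.$$
This map is $\cO_{\widetilde W}$-linear, since it is so at the generic point. By duality for $F^e$ on the smooth locus of $\widetilde W$, the Weil divisor $(1-q)K_{\widetilde W}-\nu^*(L_q-b_0H)$ is linearly equivalent to an effective one. Intersecting with $N^d\cdot H^{w-d-1}$ gives
$$(q-1)\kappa\ge q\ell-c-b_0H\cdot\gamma .$$
Divide by $q$ and let $q\to\infty$.
\end{proof}

We will combine this lemma with bend and break, in the following form. See \cite[Theorem II.5.8]{Kollar96}.

\begin{theorem}[Miyaoka--Mori]\label{thMM}
Let $X$ be a projective variety over an algebraically closed field and $M$ a nef class in $N^1(X)$. Let $C$ be a smooth projective curve in the smooth locus of $X$ with $K_X\cdot C<0$. Then $X$ contains a rational curve $\Gamma$ with
$$M\cdot\Gamma\le 2\dim X\ \frac{M\cdot C}{-K_X\cdot C}.$$
\end{theorem}

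\begin{proof}[{\bf End of the proof of Theorem \ref{thLength}}]
Any prime divisor $T\subset\widetilde W$ is a component of a member of some $|bH|$. Hence for $d<j\le w-1$,
$$0\le T\cdot N^j\cdot H^{w-1-j}\le b\,N^j\cdot H^{w-j}\cdot W=0 .$$
So $K_{\widetilde W}\cdot N^j\cdot H^{w-1-j}=0$ for these $j$. For the ample class $N_t=N+tH$ on $\widetilde W$ we get, as $t\to0^+$,
\begin{align*}
-K_{\widetilde W}\cdot N_t^{w-1}&=\binom{w-1}{d}t^{w-1-d}\big(\kappa+O(t)\big),\\
(H+t^{-1}N)\cdot N_t^{w-1}&=\binom{w}{d}t^{w-1-d}\big(H\cdot\gamma+O(t)\big).
\end{align*}
The ratio of the second quantity to the first tends to $\frac{w}{w-d}\,H\cdot\gamma/\kappa$, which is at most $nH\cdot\gamma/\ell$ by Lemma \ref{lemAdjunction}.

Fix a small $t$. Approximate $N_t$ by a rational ample class, and let $C$ be a general complete intersection curve for a very ample multiple of it. Since $\widetilde W$ is normal, $C$ lies in its smooth locus. Theorem \ref{thMM} with $M=H+t^{-1}N$ gives a rational curve on $\widetilde W$, whose image $\Gamma_t\subset Y$ satisfies
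$$(H+t^{-1}N)\cdot\Gamma_t\le 3n^2\,H\cdot\gamma/\ell .$$
The curves $\Gamma_t$ have bounded degree, so they fall into finitely many numerical classes. Therefore $N\cdot\Gamma_t=0$ for small $t$. For such $t$, the class of $\Gamma_t$ is proportional to $\gamma$, and
$$-(K_Y+D)\cdot\Gamma_t=\ell\,\frac{H\cdot\Gamma_t}{H\cdot\gamma}\le 3n^2 .$$
This proves the theorem.
\end{proof}

We close the section with two facts on rays, valid in any characteristic.

\begin{lemma}\label{lemRays}
Let $R$ be an extremal ray of a projective variety $Y$.
\begin{itemize}
\item[(1)] If a finite union of closed sets carries $R$, then one of them does.
\item[(2)] Let $f\colon Y'\to Y$ be a morphism of projective varieties whose image carries $R$. Then $f_*R'=R$ for some extremal ray $R'$ of $Y'$. If a closed set $V'$ carries $R'$, then $f(V')$ carries $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\NE(Y)$ contains no line, a sum of two closed subcones is closed. So $\NE(Y,V_1\cup V_2)=\NE(Y,V_1)+\NE(Y,V_2)$, and (1) follows from extremality.

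A surjective morphism maps the Mori cone onto the Mori cone, see \cite[Corollary 3.22]{FL17}. Hence $f_*\NE(Y')=\NE(Y,f(Y'))$. The face $\NE(Y')\cap f_*^{-1}(R)$ therefore maps onto $R$. It is spanned by extremal rays of $Y'$, and one of them has non-zero image. The last assertion is clear.
\end{proof}

\section{Adjoint classes along sequences of rays}\label{secAdjoint}

Let $(Y,\Delta)$ be a pair in any characteristic. We denote by $\Nklt(Y,\Delta)$ the closure of the union of the centres of the divisorial valuations of log discrepancy $\le0$. In characteristic zero, $\Nlc(Y,\Delta)$ is the locus where the pair is not log canonical. An {\it lc centre} is the centre of a divisorial valuation of log discrepancy $0$, provided it is not contained in $\Nlc(Y,\Delta)$. If $K_Y$ is $\bQ$-Cartier, $\ld_Y(v)$ is the log discrepancy of $v$ with respect to $(Y,0)$.

Ultraproducts are a convenient way to treat infinitely many reductions at once, see \cite{Schoutens10}. Fix primes $p_i\to\infty$, indexed by $i\in\bN$, and a non-principal ultrafilter on $\bN$. The words {\it almost all $i$}, and all limits in $i$, refer to this ultrafilter. Let $\bK$ be the ultraproduct of the fields $\overline\bF_{p_i}$. It is algebraically closed of characteristic zero and has the cardinality of the continuum, so it is isomorphic to $\bC$.

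If $A\subset\bK$ is a finitely generated subring, the inclusion is induced by homomorphisms $A\to\overline\bF_{p_i}$, defined for almost all $i$. Their kernels are closed points of $\Spec A$, and any dense open set contains almost all of them. So a variety $Y$ over $\bK$ has {\it reductions} $Y_i$ over $\overline\bF_{p_i}$, well defined for almost all $i$. The same holds for morphisms, divisors and coherent sheaves. A subscript $i$ always denotes a reduction. An arbitrary sequence of objects on the $Y_i$, which need not come from $\bK$, is written $D(i)$, $R(i)$, and so on.

For a normal projective variety $Y$ over $\bK$, we use the following standard facts.

\begin{itemize}
\item[(R1)] A property of finitely many objects which spreads out over a dense open subset of $\Spec A$ holds for almost all reductions. This applies to irreducible components, normalizations, blow-ups, log resolutions, discrepancies, ampleness, relative semiampleness and numerical triviality. In particular, $\Nklt(Y,\Delta)_i=\Nklt(Y_i,\Delta_i)$ for almost all $i$.

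\item[(R2)] Every sequence of closed points of the $Y_i$ is the reduction of a point of $Y(\bK)$. For a line bundle $G$ on $Y$, every sequence of linear subsystems of the $|G_i|$ is the reduction of a linear subsystem of $|G|$. Indeed, such objects are described by a fixed number of coordinates.

\item[(R3)] Fix line bundles whose classes form a basis of $N^1(Y)$. Their reductions define linear maps $\spe_i\colon N^1(Y)\to N^1(Y_i)$. Each given divisor or morphism is compatible with $\spe_i$ for almost all $i$. By semicontinuity of $h^0$ on a flat model, for almost all $i$ the map $\spe_i$ sends {\it every} big rational class to a big class. If $\alpha(i)\in N^1(Y)$ converges to an ample class, then $\spe_i\alpha(i)$ is ample for almost all $i$, since $\alpha(i)$ lies in a fixed simplex with rational ample vertices.

\item[(R4)] Suppose that for each $j\ge1$ a statement $\mathcal P_j(i)$ holds for almost all $i$. Then there are integers $j(i)\to\infty$ such that $\mathcal P_{j(i)}(i)$ holds for almost all $i$. One takes the largest $j\le i$ such that $\mathcal P_1(i),\dots,\mathcal P_j(i)$ hold.
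\end{itemize}

A sequence of $\bQ$-Cartier $\bQ$-divisors $D(i)$ on the $Y_i$ {\it tends to} $\alpha\in N^1(Y)$ if $D(i)\equiv\spe_i\alpha(i)$ for some classes $\alpha(i)\to\alpha$. A {\it ray} of $Y$ is a sequence $R=(R(i))$, where $R(i)$ is an extremal ray of $\NE(Y_i)$. We write $\alpha\cdot R<0$ if $\spe_i\alpha\cdot R(i)<0$ for almost all $i$, and likewise for the other signs. A closed set $V\subseteq Y$ {\it carries} $R$ if $V_i$ carries $R(i)$ for almost all $i$. Since we use an ultrafilter, Lemma \ref{lemRays} holds for rays in this sense too.

\begin{definition}\label{defAdjoint}
A class $\omega\in N^1(Y)$ is {\it adjoint along} a ray $R$ if, for almost all $i$, there are pairs $(Y_i,\Delta(i))$ such that
\begin{itemize}
\item[(a)] the divisors $K_{Y_i}+\Delta(i)$ tend to $\omega$;
\item[(b)] $\Nklt(Y_i,\Delta(i))$ does not carry $R(i)$.
\end{itemize}
\end{definition}

The goal of this section is the next statement.

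\begin{proposition}\label{propKey}
Let $Y$ be a normal projective variety over $\bK$, $L$ a nef line bundle on $Y$, and $R$ a ray with $L\cdot R<0$. If $\omega$ is adjoint along $R$, then $\omega\cdot R>0$.
\end{proposition}

Three lemmas are needed. The first compares $F$-regularity with the klt property, uniformly in $i$ and in the divisor.

\begin{lemma}\label{lemCompare}
Assume that $Y$ is klt. There is a positive integer $C$ such that, for almost all $i$, every effective $\bQ$-Cartier $\bQ$-divisor $D$ on $Y_i$ satisfies
$$\NFR(Y_i,D)\subseteq\Nklt(Y_i,CD).$$
\end{lemma}

We recall the invariant used in the proof. Let $(\cO,\fm)$ be the local ring at a closed point of an $n$-dimensional variety over a perfect field of characteristic $p$. Let $I_e$ be the ideal of those $x\in\cO$ such that $\phi(F^e_*x)\in\fm$ for every $\cO$-linear map $\phi\colon F^e_*\cO\to\cO$. It contains $\fm^{[q]}$. The {\it $F$-signature} is
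$$s(\cO)=\lim_{e\to\infty}q^{-n}\len(\cO/I_e),$$
see \cite{Tucker12}. It does not change when a finite ground field is replaced by an algebraic extension.

\begin{theorem}[\cite{AA26,LP26,TT26}]\label{thSignature}
Let $y$ be a closed point of a complex klt variety $Y$, and fix a model of $(Y,y)$ over a finitely generated ring $A\subset\bC$. There is $\sigma>0$ such that $s(\cO_{Y_t,y_t})\ge\sigma$ for all closed points $t$ of a dense open subset of $\Spec A$.
\end{theorem}

\begin{proof}[{\bf Proof of Lemma \ref{lemCompare}}]
Suppose that no $C$ works. By (R4), there are integers $C(i)\to\infty$, divisors $D(i)$ and closed points
$$y(i)\in\NFR(Y_i,D(i))\setminus\Nklt(Y_i,C(i)D(i)).$$
By (R2), these points are the reductions of a point $y\in Y(\bK)$. Theorem \ref{thSignature} gives $\sigma>0$ such that the ring $\cO=\cO_{Y_i,y_i}$ has $s(\cO)\ge\sigma$ for almost all $i$. Near $y_i$, write $D(i)=t\operatorname{div}(g)$ with $g\in\cO$ and $t>0$.

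Let $v_1,\dots,v_l$ be the valuations of the prime divisors over $y$ on the normalized blow-up of $y$. Let $d_1,\dots,d_l$ be the degrees of these divisors with respect to $\cO(1)$. For almost all $i$, their reductions are the corresponding divisors over $y_i$, with the same degrees and log discrepancies. We keep the notation $v_j$ for them. Rees's formula for the multiplicity of a hypersurface \cite{Rees61} and the choice of $y(i)$ give
$$t\mult(\cO/g)=\sum_j d_j\,v_j(D(i))\le\frac1{C(i)}\sum_j d_j\ld_Y(v_j).$$
So $t\mult(\cO/g)<\sigma$ for almost all $i$. Fix such an $i$.

We conclude by a length estimate as in \cite{BST13}. Let $0\ne h\in\cO$ and $b=\lceil t(q-1)\rceil$. The Hilbert--Kunz multiplicity is at most the usual multiplicity, so with $n=\dim Y$,
\begin{align*}
\len\big(\cO/(I_e,hg^b)\big)&\le b\,\len\big(\cO/(\fm^{[q]},g)\big)+\len\big(\cO/(\fm^{[q]},h)\big)\\
&\le \big(t\mult(\cO/g)+o(1)\big)\,q^n .
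\end{align*}
For large $e$ this is smaller than $\len(\cO/I_e)$, and so $hg^b\notin I_e$. Given an effective divisor $E$, choose $h$ with $\operatorname{div}(h)\ge E$ near $y_i$. Then $\operatorname{div}(hg^b)\ge\lceil(q-1)D(i)\rceil+E$ there. Hence $(Y_i,D(i))$ is strongly $F$-regular at $y_i$, a contradiction.
\end{proof}

The second lemma moves divisors of unbounded complexity to characteristic zero. It is a version of Demailly's approximation by multiplier ideals, carried out with test ideals as in \cite{Mustata13}.

\begin{lemma}\label{lemApprox}
Assume that $Y$ is terminal. Let $D(i)$ be effective $\bQ$-Cartier $\bQ$-divisors which tend to $\alpha\in N^1(Y)$. Then there are effective $\bQ$-Cartier $\bQ$-divisors $D'$ on $Y$, with class arbitrarily close to $\alpha$, such that for almost all $i$,
$$\Nklt\big(Y_i,\tfrac12D(i)\big)\ \subseteq\ \Nklt(Y,D')_i\ \subseteq\ \Nklt\big(Y_i,D(i)\big).$$
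In particular, $\alpha$ is pseudo-effective.
\end{lemma}

\begin{proof}
Let $\Theta$ be an effective $\bQ$-divisor on a smooth projective $n$-fold $S$ in characteristic $p$, and let $\tau(\Theta)$ be its test ideal. For every divisorial valuation $v$,
\begin{equation}\label{eqTest}
v(\Theta)-\ld_S(v)\le v(\tau(\Theta))\le v(\Theta).
\end{equation}
The first inequality holds because the test ideal is contained in the multiplier ideal \cite[Theorem 2.13]{Takagi04}. The second comes from subadditivity \cite{HY03}, which gives $\cO_S(-r\Theta)=\tau(r\Theta)\subseteq\tau(\Theta)^r$ when $r\Theta$ is integral. Moreover, if $G$ is Cartier, $G-\Theta$ is ample and $G'$ is very ample, then $\tau(\Theta)\otimes\cO_S(K_S+G+nG')$ is globally generated \cite[\S4]{Schwede14}.

Let $n=\dim Y$ and let $\pi\colon S\to Y$ be a projective resolution. Since $K_S-\pi^*K_Y\ge0$, we have $\ld_S\le\ld_Y$, and the same holds for almost all reductions. Fix very ample divisors $H$ on $Y$ and $H_S$ on $S$. As $\pi^*H$ is big, there are an integer $b$ and an effective divisor $E$ with
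$$K_S+(n+1)H_S+E\sim\pi^*(bH).$$
Fix a rational number $\lambda\in[3/4,1)$ close to $1$. For every $k\ge2$, choose a Cartier divisor $B^{(k)}$ on $Y$ such that the classes $B^{(k)}-k\lambda\alpha$ are ample and form a bounded set. Take $k$ so large that $(B^{(k)}+bH)/k$ is close to $\lambda\alpha$, and that
\begin{equation}\label{eqE}
v(E)\le k(1-\lambda)\ld_Y(v)\quad\text{for all divisorial valuations } v .
\end{equation}
The latter is possible because $E$ has positive log canonical threshold on $S$.

Put $\fb(i)=\tau(k\lambda\,\pi_i^*D(i))$ and $Q=K_S+\pi^*B^{(k)}+(n+1)H_S$. By (R3), the divisor $B^{(k)}_i-k\lambda D(i)$ is ample for almost all $i$. So $\fb(i)\otimes\cO_{S_i}(Q_i)$ is globally generated. By (R2), its sections define a linear system $\Lambda\subseteq|Q|$ whose base ideal $\fb$ satisfies $\fb_i=\fb(i)$ for almost all $i$. Let $G\in\Lambda$ be general. Since $G+E\sim\pi^*(B^{(k)}+bH)$, we can define $D'$ by
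$$\pi^*D'=\tfrac1k(G+E).$$
Its class is as close to $\alpha$ as we wish.

For the first inclusion, let $v$ be a divisorial valuation of $Y_i$ with $v(D(i))\ge2\ld_{Y_i}(v)$. By \eqref{eqTest},
$$v(D'_i)\ge\tfrac1k\,v(\fb_i)\ge\lambda\,v(D(i))-\tfrac1k\ld_{Y_i}(v)\ge\ld_{Y_i}(v).$$
So the centre of $v$ lies in $\Nklt(Y_i,D'_i)=\Nklt(Y,D')_i$.

For the second inclusion, fix a log resolution of $\fb$, of $E$ and of the exceptional locus of $\pi$. On it, the moving part of the general member $G$ is smooth and transverse to the other divisors, and it has coefficient $1/k<1$. So $\Nklt(Y,D')$ is the union of the centres of finitely many prime divisors on this resolution, whose valuations satisfy $v(\fb)+v(E)\ge k\ld_Y(v)$. By \eqref{eqE}, they satisfy $v(\fb)\ge k\lambda\ld_Y(v)$. Let $v_i$ be the valuation of the reduction of such a divisor. For almost all $i$, \eqref{eqTest} gives
$$k\lambda\,v_i(D(i))\ge v_i(\fb_i)=v(\fb)\ge k\lambda\ld_{Y_i}(v_i).$$
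Hence the centre of $v_i$ lies in $\Nklt(Y_i,D(i))$.
\end{proof}

The third lemma is Kawamata's subadjunction, in the precise form due to Fujino and Hashizume.

\begin{lemma}\label{lemSub}
Let $(Y,\Theta)$ be a pair over $\bK$ and $R$ a ray not carried by $\Nlc(Y,\Theta)$. Among $Y$ and the lc centres of $(Y,\Theta)$, let $Z$ be a minimal one which carries $R$. Let $\nu\colon Z^\nu\to Y$ be induced by the normalization of $Z$. Then for every ample $\bQ$-divisor $H'$ on $Y$ there is a pair $(Z^\nu,\Delta')$ such that
$$K_{Z^\nu}+\Delta'\equiv\nu^*(K_Y+\Theta+H')$$
and $\nu(\Nklt(Z^\nu,\Delta'))$ does not carry $R$.
\end{lemma}

\begin{proof}
Let $V$ be the union of $\Nlc(Y,\Theta)$ and of the lc centres strictly contained in $Z$. By Lemma \ref{lemRays} (1), it does not carry $R$. If $Z=Y$, then $V=\Nklt(Y,\Theta)$, and we add to $\Theta$ a general effective $\bQ$-divisor $\bQ$-linearly equivalent to $H'$.

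Assume that $Z\ne Y$. By \cite[Theorem 1.1]{FH23}, there are a projective resolution $g\colon S\to Z^\nu$ and $\bQ$-divisors $B$ and $M$ on $S$ with the following properties. The divisor $M$ is nef, $B$ has simple normal crossing support, $g_*B\ge0$, and
$$g^*\nu^*(K_Y+\Theta)\sim_\bQ K_S+B+M .$$
Moreover, $\nu\circ g$ maps the components of $B$ of coefficient $\ge1$ into the union of $\Nlc(Y,\Theta)$ and of the lc centres not containing $Z$. Outside $\Nlc(Y,\Theta)$, an intersection of lc centres is a union of lc centres \cite[Theorem 9.1]{Fujino11}. So these components are mapped into $V$.

The divisor $M+g^*\nu^*H'$ is nef and big. By Kodaira's lemma, it is $\bQ$-linearly equivalent to some $G\ge0$ such that $(S,B+G)$ is sub-klt outside these components. Then $\Delta'=g_*(B+G)$ has the required class, and $\nu(\Nklt(Z^\nu,\Delta'))\subseteq V$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{propKey}}]
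We use induction on $n=\dim Y$. If $n=0$ there is no ray. Let $n\ge1$, let $\Delta(i)$ be as in Definition \ref{defAdjoint}, and suppose that $\omega\cdot R\le0$.

\medskip\noindent
{\it Step 1. We may assume that $Y$ is $\bQ$-factorial and terminal.}
Let $g\colon Y'\to Y$ be a minimal model over $Y$ of a resolution of $Y$, see \cite{BCHM10}. Then $Y'$ is $\bQ$-factorial and terminal. By the base point free theorem, $K_{Y'}$ is semiample over $Y$. So $K_{Y'_i}$ is nef over $Y_i$ for almost all $i$. Define $\Delta'(i)$ by
$$K_{Y'_i}+\Delta'(i)=g_i^*\big(K_{Y_i}+\Delta(i)\big).$$
By the negativity lemma, $\Delta'(i)$ is effective. Lift $R$ to a ray $R'$ of $Y'$ by Lemma \ref{lemRays} (2). The set $\Nklt(Y'_i,\Delta'(i))$ maps into $\Nklt(Y_i,\Delta(i))$, so it does not carry $R'(i)$. Thus $g^*\omega$ is adjoint along $R'$, and we replace $(Y,L,\omega,R)$ by $(Y',g^*L,g^*\omega,R')$.

\medskip\noindent
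{\it Step 2. A class with singular representatives along $R$.}
Put $\beta=\omega-K_Y$. The divisors $\Delta(i)$ are now $\bQ$-Cartier and tend to $\beta$. So $\beta$ is pseudo-effective by Lemma \ref{lemApprox}. Let $m=3n^2$ and define
$$\alpha=\begin{cases}(m+1)L&\text{if }\beta\cdot R\ge0,\\ (m+1)L+\beta&\text{if }\beta\cdot R<0.\end{cases}$$
This class is pseudo-effective because $L$ is nef. The class $K_Y+\alpha-mL$ equals $\omega-\beta+L$ in the first case and $\omega+L$ in the second. So in both cases
\begin{equation}\label{eqSigns}
\alpha\cdot R<0\quad\text{and}\quad(K_Y+\alpha-mL)\cdot R<0 .
\end{equation}
For each $i$, choose a big rational class within distance $1/i$ of $\alpha$, and so close to $\alpha$ that the second inequality of \eqref{eqSigns} persists on $R(i)$. By (R3), we obtain effective $\bQ$-Cartier $\bQ$-divisors $D(i)$ which tend to $\alpha$ and satisfy
$$\big(K_{Y_i}+D(i)-mL_i\big)\cdot R(i)<0 .$$
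By Corollary \ref{corLength}, the set $\NFR(Y_i,D(i))$ carries $R(i)$. With $C$ as in Lemma \ref{lemCompare}, so does $\Nklt(Y_i,CD(i))$.

Apply Lemma \ref{lemApprox} to the sequences $\Delta(i)$ and $2CD(i)$. For every $j\ge1$ we get effective $\bQ$-divisors $\Delta^{(j)}$ and $D^{(j)}$ on $Y$ such that:
\begin{itemize}
\item the class of $\Delta^{(j)}$ is within $1/j$ of $\beta$, and $\Nklt(Y,\Delta^{(j)})$ does not carry $R$;
\item the class of $D^{(j)}$ is within $1/j$ of $2C\alpha$, and $\Nklt(Y,D^{(j)})$ carries $R$.
\end{itemize}

\medskip\noindent
{\it Step 3. A centre for each $j$.}
Consider the sets $\Nklt(Y,\Delta^{(j)}+tD^{(j)})$ for $0\le t\le 1$. They increase with $t$, and a log resolution shows that they jump at finitely many rational values. So there is a least $t_j$ for which this set carries $R$, and $t_j\in(0,1]\cap\bQ$. Put $\Theta^{(j)}=\Delta^{(j)}+t_jD^{(j)}$.

The set $\Nlc(Y,\Theta^{(j)})$ is contained in the non-klt locus for $t$ slightly smaller than $t_j$, so it does not carry $R$. Hence some lc centre of $(Y,\Theta^{(j)})$ carries $R$. Let $Z^{(j)}$ be a minimal one. Fix a very ample divisor $H$ and put
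$$\omega^{(j)}=K_Y+\Theta^{(j)}+\tfrac1jH .$$
Lemma \ref{lemSub} gives a pair on the normalization of $Z^{(j)}$ whose log canonical class is the pull-back of $\omega^{(j)}$. The image of its non-klt locus does not carry $R$.

\medskip\noindent
{\it Step 4. The centres $Z^{(j)}$ are bounded.}
Fix $j$. Choose $b\ge2$ such that $Z^{(j)}$ is cut out by members of $|bH|$, and let $G$ be a general member containing $Z^{(j)}$. For a small rational $\varepsilon>0$, put
$$\Theta'=(1-\varepsilon)\Theta^{(j)}+\tfrac1bG .$$
Outside $Z^{(j)}\cup\Nlc(Y,\Theta^{(j)})$, the pair $(Y,\Theta')$ is klt, because $Y$ is klt and $G$ is general. Let $v$ be a valuation with centre $Z^{(j)}$ and log discrepancy $0$ for $\Theta^{(j)}$. Its log discrepancy for $\Theta'$ is $\varepsilon v(\Theta^{(j)})-v(G)/b$, which is negative for small $\varepsilon$. So $Z^{(j)}$ is an irreducible component of $\Nklt(Y,\Theta')$.

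The class of $\Theta'$ is bounded independently of $j$. Choose an integer $c$, independent of $j$, such that $cH-(K_Y+\Theta')$ is ample. By Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S9.4]{Lazarsfeld04}, the multiplier ideal of $(Y,\Theta')$ twisted by $(c+n)H$ is globally generated. Thus $Z^{(j)}$ is a component of the base locus of a linear system $\Lambda^{(j)}\subseteq|(c+n)H|$.

\medskip\noindent
{\it Step 5. Passing to the limit.}
For each $j$, the properties obtained in Steps 3 and 4 hold for almost all reductions, by (R1). By (R4), there are $j(i)\to\infty$ such that they hold for the $i$-th reduction of the objects of index $j(i)$, for almost all $i$. By (R2), the systems $\Lambda^{(j(i))}_i$ are the reductions of a single system $\Lambda\subseteq|(c+n)H|$. Its base locus has finitely many components. So one of them, say $Z$, satisfies
$$Z_i=Z^{(j(i))}_i\quad\text{for almost all } i .$$
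In particular, $\dim Z<n$ and $Z$ carries $R$.

Let $\nu\colon Z^\nu\to Y$ be induced by the normalization of $Z$, and lift $R$ to a ray $R'$ of $Z^\nu$. For almost all $i$, the variety $Z^\nu_i$ is the normalization of $Z_i^{(j(i))}$. So Step 3 provides pairs $(Z^\nu_i,\Delta'(i))$ with
$$K_{Z^\nu_i}+\Delta'(i)\equiv\spe_i\big(\nu^*\omega^{(j(i))}\big),$$
whose non-klt loci do not carry $R'(i)$, by Lemma \ref{lemRays} (2). Let $t=\lim_i t_{j(i)}\in[0,1]$. Then $\omega^{(j(i))}$ converges to $\omega+2Ct\alpha$. Therefore
$$\omega':=\nu^*(\omega+2Ct\alpha)$$
is adjoint along $R'$. By \eqref{eqSigns} we have $\omega'\cdot R'\le0$. But $\nu^*L$ is nef and $\nu^*L\cdot R'<0$. This contradicts the induction hypothesis.
\end{proof}

\section{Generalization of Theorem \ref{thMain} and proof of Corollary \ref{corMain}}\label{secMain}

Theorem \ref{thMain} is the case $\Nlc(X,\Delta)=\varnothing$ of assertion (2) below.

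\begin{theorem}\label{thGeneral}
Let $(X,\Delta)$ be a complex pair, not necessarily log canonical, and $L$ a nef line bundle on $X$.
\begin{itemize}
\item[(1)] Let $M$ be a nef $\bR$-Cartier divisor, and fix a model of these data over a finitely generated ring $A\subset\bC$. For all closed points $s$ of a dense open subset of $\Spec A$, every extremal ray $R$ of $\NE(X_s)$ with
$$L_s\cdot R<0\quad\text{and}\quad(K_{X_s}+\Delta_s+M_s)\cdot R\le0$$
is carried by $\Nlc(X,\Delta)_s$.
\item[(2)] Assume that $aL-(K_X+\Delta)$ is nef for some $a\ge0$. Then $L$ is arithmetically nef if and only if its restriction to $\Nlc(X,\Delta)$ is.
\end{itemize}
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{thGeneral} (1)}]
Suppose that the closed points where the assertion fails are dense. Enumerate the non-zero elements $x_1,x_2,\dots$ of the countable ring $A$. Choose such a point $s(i)$ at which none of $x_1,\dots,x_i$ vanishes, and let $R(i)$ be an extremal ray of $X_{s(i)}$ which violates the assertion.

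The residue characteristics $p_i$ of these points tend to infinity, and the induced map $A\to\bK$ is injective. Let $(Y,\Theta)$ be the base change to $\bK$ of the model of $(X,\Delta)$. We keep the letters $L$ and $M$ on $Y$. Nefness and the non-lc locus are unaffected by extensions of algebraically closed fields. So $L$ and $M$ are nef on $Y$. The sequence $R=(R(i))$ is a ray of $Y$ which is not carried by $\Nlc(Y,\Theta)$, and
$$L\cdot R<0,\qquad(K_Y+\Theta+M)\cdot R\le0 .$$

Let $\nu\colon Z^\nu\to Y$ be as in Lemma \ref{lemSub}, and lift $R$ to a ray $R'$ of $Z^\nu$. Choose ample $\bQ$-divisors $H^{(j)}$ whose classes converge to that of $M$. For each $j$, Lemma \ref{lemSub} gives a pair on $Z^\nu$ with log canonical class $\nu^*(K_Y+\Theta+H^{(j)})$, whose non-klt locus does not carry $R'$. By (R1) and (R4), the class $\omega=\nu^*(K_Y+\Theta+M)$ is adjoint along $R'$. Since $\nu^*L\cdot R'<0$ and $\omega\cdot R'\le0$, this contradicts Proposition \ref{propKey}.
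\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thGeneral} (2)}]
Only the ``if'' part needs a proof. Apply (1) with $M=aL-(K_X+\Delta)$, and shrink the open set so that $L_s$ is nef on $\Nlc(X,\Delta)_s$. Suppose that $L_s$ is not nef for a closed point $s$ of this set. Then $L_s\cdot R<0$ for some extremal ray $R$, and
$$(K_{X_s}+\Delta_s+M_s)\cdot R=aL_s\cdot R\le0 .$$
So $R$ is carried by $\Nlc(X,\Delta)_s$. This forces $L_s\cdot R\ge0$, a contradiction.

Hence $L_s$ is nef for all closed points $s$ of our open set. Any other point $s'$ of it specializes to such a point $s$. If $H$ is relatively ample, then $kL+H$ is ample over $s$ for all $k\ge1$. By openness of ampleness, it is ample over $s'$. So $L_{s'}$ is nef as well.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{corMain}}]
Assertion (1) is Theorem \ref{thMain} with $a=0$. Its last part is the case where $L$ is a Cartier multiple of $-(K_X+\Delta)$.

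For (2), let $r$ be the rank of $E$, let $\pi\colon\bP(E)\to X$ be the bundle of one-dimensional quotients, and let $\xi$ be the class of $\cO_{\bP(E)}(1)$. Both $\xi$ and
$$-K_{\bP(E)}=r\xi-\pi^*(K_X+\det E)$$
are nef. So $\cO_{\bP(E)}(1)$ is arithmetically nef by (1). For $E=T_X$, the divisor $K_X+\det E$ is trivial.
\end{proof}

\end{document}
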